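\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,bbm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80.0pt,tmargin=90.0pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
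\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\unit}{{\mathbbm{1}}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Ver}{\mathsf{Ver}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Exact sequences which no tensor functor splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a lemma of Deligne, every short exact sequence in a symmetric tensor category of characteristic zero splits over a nonzero commutative algebra. We show that this splitting cannot always be achieved by a tensor functor. Over any field of characteristic zero, we construct a finitely generated pretannakian category with a short exact sequence which remains non-split under every tensor functor, with no finiteness condition on the target. We also construct a pretannakian category which has no tensor functor to a pretannakian category with enough projective objects. Both examples come from a method, based on minimal cuts in diagrams, for embedding categories given by generators and relations into tensor categories.
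\end{abstract}

\maketitle

\section*{Introduction}

All monoidal categories and monoidal functors in this paper are symmetric. As in \cite{Del90}, a tensor category is an abelian rigid monoidal category in which $\End(\unit)$ is a field. Its objects may have infinite length. If they all have finite length, the category is called pretannakian.

Much of the theory of tensor categories depends on making exact sequences split. Coulembier, Etingof, Ostrik and Pauwels \cite[Theorem~A]{CEOP} characterise the categories which have an abelian envelope with the quotient property in terms of the splitting of morphisms by ind-objects, and the earlier constructions in \cite{BEO, AbEnv} use splitting by objects. In characteristic zero, Deligne \cite[Lemme~7.14]{Del90} proved that every short exact sequence splits over a nonzero commutative ind-algebra. The modules over this algebra need not be rigid, so one is led to ask whether the splitting can be achieved by a functor to another tensor category.

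In characteristic zero the answer is affirmative for categories of moderate growth, by Deligne's theorem \cite{Del02}. It is also affirmative for the strongly discrete categories of Harman and Snowden \cite{HS}, and for interpolation categories obtained from these by ultraproducts. In characteristic $p>0$ it is negative, as the categories $\Ver_{p^n}$ of \cite{BE, BEO, AbEnv} show. The obstruction there is that the Frobenius functor need not be exact. This is the only obstruction in moderate growth \cite{CEO1}, and it is the only one in general if the target is not required to be rigid, see \cite{Tann, EO} and \cite[\S 4]{EK}. Our main result gives an obstruction of a different kind, in characteristic zero.

\begin{thmA}\label{ThmA}
Let $k$ be a field of characteristic zero. There is a finitely generated pretannakian category $\bT$ over $k$, with a monomorphism $\eta:\unit\to X$, such that $F(\eta)$ is not split for any exact monoidal functor $F$ from $\bT$ to a nonzero abelian rigid monoidal category.
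\end{thmA}

The target may have objects of infinite length, infinite dimensional morphism spaces and any field of scalars. In particular, $\bT$ fibres over no semisimple tensor category, however large, and over no ultraproduct of such categories. Thus there is no form of Deligne's theorem beyond moderate growth in which supervector spaces are replaced by a class of semisimple categories. Theorem~\ref{ThmA} also yields a non-semisimple tensor category of characteristic zero in which \emph{no} non-split sequence can be split by a tensor functor, see Corollary~\ref{CorNever}.

The obstruction is an index. Once $\eta$ has a retraction, the generators of $\bT$ specialise to two morphisms which behave like the identity and the shift operator on $k[z]$. They have the same kernel, and the image of one lies in the image of the other with quotient $\unit$. This gives an exact sequence $0\to K\to K\to\unit\to0$, which is impossible for a rigid object $K$.

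A second way to enlarge the class of semisimple targets is to keep finite length and ask only for projective objects. Like the ind-objects in \cite{CEOP}, these split every morphism. It is shown in \cite[\S 7.2]{CEOP} that a tensor category need not contain objects which split its morphisms, but the example given there is tannakian, so it acquires them under a tensor functor. This is not always so for projective objects.

\begin{thmA}\label{ThmB}
Let $k$ be a field of characteristic zero. There is a pretannakian category over $k$ which admits no tensor functor to any pretannakian category, over any field, that has a nonzero projective object.
\end{thmA}

In both theorems the obstruction is elementary, and the work lies in showing that the category exists. We define a pseudo-tensor category by generators and relations, and find the tensor category as the heart of a $t$-structure on its homotopy category. This last step is the monoidal Ringel duality of Flake and Gruber \cite{FG}, which they apply to the triangular categories of Sam and Snowden \cite{SS}. Ringel duality was also used by Coulembier and Snowden \cite{CS} to construct a pretannakian category. We need a version in which upward morphisms are not required to form a subcategory, and we include a proof. The new ingredient is a way to verify its hypotheses in the presence of relations. We factor diagrams along minimal cuts, as is familiar for tensor networks \cite{CFSSM}, and we impose relations only after symmetrising over certain legs. A symmetrised relation has enough terms to be compatible with every cut, yet it takes full effect once those legs are evaluated on a retraction of $\eta$.

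Our method needs characteristic zero. It does not decide the conjecture in \cite{CEO2} that incompressible pretannakian categories have moderate growth.

Section~\ref{SecPrel} fixes conventions. Section~\ref{SecCrit} contains the embedding criterion, and Section~\ref{SecCut} reduces it to conditions on connected diagrams. Theorems~\ref{ThmA} and~\ref{ThmB} are proved in Sections~\ref{SecA} and~\ref{SecB}, and Section~\ref{SecCons} derives two consequences of Theorem~\ref{ThmA}.

\section{Preliminaries}\label{SecPrel}

Throughout, $k$ is a field of characteristic zero, $\mN$ contains $0$, and functors are additive.

\subsection{Tensor categories}

\subsubsection{} We use the terminology of \cite{CEOP}. A {\bf pseudo-tensor category} over $k$ is an essentially small $k$-linear rigid monoidal category which is additive and idempotent complete and has $\End(\unit)=k$. An abelian one is a {\bf tensor category}. A {\bf tensor functor} is an exact monoidal functor between tensor categories, possibly over different fields. The unit of a tensor category is simple \cite[Proposition~1.17]{DM}, and tensor functors are faithful \cite[Corollaire~2.10]{Del90}.

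The following lemma is well known, see \cite[\S 3]{Del07}.

\begin{lemma}\label{LemDim}
For an exact sequence $0\to A\to B\to C\to 0$ in an abelian rigid monoidal category, we have $\dim B=\dim A+\dim C$ in $\End(\unit)$.
\end{lemma}
\begin{proof}
The coevaluation $\co_B$ lands in the kernel $E=A\otimes B^\ast+B\otimes C^\ast$ of $B\otimes B^\ast\to C\otimes A^\ast$. The canonical morphism $E\to (A\otimes A^\ast)\oplus(C\otimes C^\ast)$ sends $\co_B$ to $(\co_A,\co_C)$. Its composite with $\ev_A+\ev_C$ agrees with $\ev_B$ on $A\otimes B^\ast$ and on $B\otimes C^\ast$, hence on $E$.
\end{proof}

\subsection{Exceptional sequences}

In a triangulated category we write $\Hom^\bullet(C,C')$ for $\bigoplus_i\Hom(C,C'[i])$. We will use the following result of Bezrukavnikov, see \cite[Propositions~1 and~2]{Be1} and \cite[\S 2.1]{Be2}.

\begin{prop}\label{PropBez}
Let $\bK$ be a $k$-linear triangulated category in which all spaces $\Hom^\bullet(C,C')$ are finite dimensional. Suppose that $\bK$ is generated by objects $\nabla_1,\nabla_2,\ldots$ with $\Hom^\bullet(\nabla_i,\nabla_i)=k$ and $\Hom^\bullet(\nabla_i,\nabla_j)=0$ for $i<j$. Let $\Delta_1,\Delta_2,\ldots$ be objects such that $\Hom^\bullet(\Delta_i,\nabla_j)=0$ for $i>j$, and $\Delta_i\simeq\nabla_i$ modulo the subcategory generated by $\nabla_1,\ldots,\nabla_{i-1}$.

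Let $\bK^{\le0}$ and $\bK^{\ge0}$ be the closures under extensions of the objects $\Delta_i[n]$ and of the objects $\nabla_i[-n]$ respectively, for $n\ge0$. Then $(\bK^{\le0},\bK^{\ge0})$ is a bounded $t$-structure, and every object of its heart has finite length.
\end{prop}

\subsection{Words}

\subsubsection{} An {\bf alphabet} is a set of letters with a fixed point free involution $X\mapsto X^\ast$ and weights $|X|=|X^\ast|\in\mZ_{>0}$, such that there are finitely many letters of each weight. A {\bf word} is a finite set of points, each coloured by a letter. The weight $|x|$ of a word $x$ is the sum of the weights of its points, and $x^\ast$ is obtained by applying the involution to all colours.

Bijections between words are always assumed to preserve colours. The automorphism group $G_x$ of a word is a product of symmetric groups, so $kG_x$ is split semisimple. Direct sums indexed by words run over representatives of the isomorphism classes.

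\subsubsection{} A {\bf word category} is a $k$-linear rigid monoidal category with finite dimensional morphism spaces and $\End(\unit)=k$, whose objects are the words in an alphabet, with tensor product given by disjoint union and duality by $x\mapsto x^\ast$. Through the braiding, every bijection of words gives a morphism.

\section{An embedding criterion}\label{SecCrit}

Let $\bA$ be a word category and $\bD$ the pseudo-tensor category obtained by adjoining direct sums and summands. The construction in this section follows \cite{FG}.

\subsection{Main statement}

\begin{definition}\label{DefFact}
A {\bf factorisation structure} on $\bA$ consists of subspaces
$$U(z,x)\subset\bA(z,x)\qquad\mbox{and}\qquad P(z_1,z_2,z_3)\subset\bA(\unit,z_1\otimes z_2\otimes z_3),$$
compatible with bijections of words, with the following properties. We set $L(y,z)=\{u^\ast\mid u\in U(z^\ast,y^\ast)\}\subset\bA(y,z)$.
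\begin{enumerate}
\item[(F1)] If $|z|>|x|$ then $U(z,x)=0$. If $|z|=|x|$ then the bijections $z\to x$ form a basis of $U(z,x)$.
\item[(F2)] Composition gives an isomorphism $\bigoplus_z U(z,x)\otimes_{G_z}L(y,z)\to\bA(y,x)$.
\item[(F3)] With $G=G_{z_1}\times G_{z_2}\times G_{z_3}$, composition gives an isomorphism
$$\bigoplus_{z_1,z_2,z_3}\Big(\bigotimes_{a=1}^3U(z_a,x_a)\Big)\otimes_{G}P(z_1,z_2,z_3)\;\to\;\bA(\unit,x_1\otimes x_2\otimes x_3).$$
\end{enumerate}
\end{definition}

\begin{theorem}\label{ThmEmb}
Assume that $\bA$ has a factorisation structure.
\begin{enumerate}
\item There is a pretannakian category $\bT$ over $k$ which contains $\bD$ as a full monoidal subcategory, and in which every object is a subquotient of an object of $\bD$.
\item Let $f:x\to y$ be a morphism in $\bA$ such that $f\circ-$ maps $U(z,x)$ injectively into $U(z,y)$ for every word $z$. Then $f$ is a monomorphism in $\bT$.
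\end{enumerate}
\end{theorem}

\subsection{Proof}

\subsubsection{} Let $\bD_{\le n}$ consist of the summands of direct sums of words of weight at most $n$, and let $\bD^{\le n}(y,x)$ be the space of morphisms which factor through an object of $\bD_{\le n}$. We use $<n$ similarly. Taking $y=w$ in (F2) and using (F1) gives
\begin{equation}\label{EqU}
\bA(w,x)\;=\;U(w,x)+\bD^{<|w|}(w,x).
\end{equation}

For each word $z$, up to isomorphism, and each simple $kG_z$-module, choose a corresponding primitive idempotent in $kG_z$. Its image is an object $\lambda\in\bD$, and we set $|\lambda|=|z|$. The set $\Lambda$ of these objects is closed under duality up to isomorphism. For $w$ a word or an element of $\Lambda$, we define functors from $\bD$ to vector spaces by
$$M^w=\bD(w,-)/\bD^{<|w|}(w,-)\qquad\mbox{and}\qquad M_w=\bD(-,w)/\bD^{<|w|}(-,w).$$
They vanish on $\bD_{<|w|}$. We also write $H(x_1,x_2,x_3)=\bD(\unit,x_1\otimes x_2\otimes x_3)$, and let $H^{\le n}\subset H$ be the subfunctor generated by the values on triples of words of total weight at most $n$.

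\begin{lemma}\label{LemFilt}
\begin{enumerate}
\item For words $z,x$, the map $U(z,x)\to M^z(x)$ is bijective. In particular, if $\lambda,\mu\in\Lambda$ have equal weight, then $M^\lambda(\mu)$ and $M_\lambda(\mu)$ are $k$ for $\lambda=\mu$, and zero otherwise.
\item For $x,y\in\bD$, composition gives an isomorphism
$$\bigoplus_{|\lambda|=n}M^\lambda(x)\otimes_k M_\lambda(y)\;\to\;\bD^{\le n}(y,x)/\bD^{<n}(y,x).$$
\item The functor $H^{\le n}/H^{<n}$ is a finite direct sum of functors of the form
$$(x_1,x_2,x_3)\mapsto M^\lambda(x_1)\otimes_kM^\mu(x_2)\otimes_kM^\nu(x_3).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y$ be words. By \eqref{EqU} and its dual, a morphism $y\to x$ which factors through a word $w$ lies in $U(w,x)\circ L(y,w)+\bD^{<|w|}(y,x)$. By induction on $n$, the space $\bD^{\le n}(y,x)$ is therefore the image of the summands in (F2) with $|z|\le n$. This gives (1), and dually $L(y,z)\simeq M_z(y)$. Since $kG_z$ is split semisimple, it also gives (2) for words, and hence for all objects.

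For (3), let $w_1,w_2,w_3$ be words of total weight $n$. By (F1) and (F3) we have $H(w_1,w_2,w_3)=P(w_1,w_2,w_3)+H^{<n}(w_1,w_2,w_3)$. Using \eqref{EqU} and induction, we find that the value of $H^{\le n}$ on a triple of words is the image of the summands in (F3) with $\sum_a|z_a|\le n$. Hence the natural map
$$\bigoplus_{\sum_a|z_a|=n}\Big(\bigotimes_{a=1}^3M^{z_a}(x_a)\Big)\otimes_GP(z_1,z_2,z_3)\;\to\;(H^{\le n}/H^{<n})(x_1,x_2,x_3)$$
is bijective. It remains to decompose each $P(z_1,z_2,z_3)$ into simple $G$-modules.
\end{proof}

\subsubsection{}\label{DefNabla} Let $\bK$ be the bounded homotopy category of $\bD$. It is rigid monoidal, and it embeds fully faithfully into the derived category of presheaves on $\bD$.

By Lemma~\ref{LemFilt}(2), the kernel of $\bD(-,\lambda)\to M_\lambda$ has a finite filtration with subquotients $M_\mu$, where $|\mu|<|\lambda|$. By induction and the horseshoe lemma, there is a complex $\nabla_\lambda\in\bK$ such that $\bD(-,\nabla_\lambda)$ is a resolution of $M_\lambda$. It has $\lambda$ in degree $0$, objects of $\bD_{<|\lambda|}$ in negative degrees, and zero in positive degrees. We set $\Delta_\lambda=(\nabla_{\lambda^\ast})^\ast$, so that $\bD(\Delta_\lambda,-)$ is a resolution of $M^\lambda$. For every $C\in\bK$ we then have
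\begin{equation}\label{EqHom}
\Hom(C,\nabla_\lambda[i])\simeq \mathrm{H}^i(M_\lambda(C))\qquad\mbox{and}\qquad\Hom(\Delta_\lambda,C[i])\simeq \mathrm{H}^i(M^\lambda(C)).
\end{equation}
Lemma~\ref{LemFilt}(2) also shows that each object of $\bD_{\le n}$ is an iterated extension of objects $\nabla_\mu$ with $|\mu|\le n$.

\begin{lemma}\label{LemOrth}
Take $\lambda,\mu,\nu\in\Lambda$.
\begin{enumerate}
\item The space $\Hom^\bullet(\Delta_\lambda,\nabla_\mu)$ is $k$, in degree $0$, if $\lambda=\mu$, and is zero otherwise. When $|\lambda|\le|\mu|$, the same holds for $\Hom^\bullet(\nabla_\lambda,\nabla_\mu)$.
\item We have $\Hom(\Delta_\lambda,\nabla_\mu\otimes\nabla_\nu[i])=0$ for $i\not=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|\lambda|\le|\mu|$, the complexes $M_\mu(\Delta_\lambda)$ and $M_\mu(\nabla_\lambda)$ consist only of $M_\mu(\lambda)$ in degree $0$. If $|\lambda|>|\mu|$, then $M^\lambda(\nabla_\mu)=0$. So (1) follows from \eqref{EqHom} and Lemma~\ref{LemFilt}(1).

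The spaces in (2) are the cohomology groups of the total complex of $H(\nabla_{\lambda^\ast},\nabla_\mu,\nabla_\nu)$. By Lemma~\ref{LemFilt}(3), this complex has a finite filtration whose subquotients are tensor products of three complexes of the form $M^{\lambda'}(\nabla_{\mu'})$. By (1) and \eqref{EqHom}, each of these has cohomology only in degree $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEmb}]
Enumerate $\Lambda$ in order of weight. Both $\Delta_\lambda$ and $\nabla_\lambda$ are isomorphic to $\lambda$ modulo complexes over $\bD_{<|\lambda|}$. By \ref{DefNabla} and Lemma~\ref{LemOrth}(1), we can thus apply Proposition~\ref{PropBez}. Let $\bT$ be the heart of the resulting $t$-structure.

Duality exchanges $\bK^{\le0}$ and $\bK^{\ge0}$, and $C$ lies in $\bK^{\ge0}$ if and only if $\Hom(\Delta_\lambda,C[i])=0$ for all $\lambda$ and all $i<0$. By \eqref{EqHom} we have $\bD\subset\bK^{\ge0}$, and so $\bD\subset\bT$. By Lemma~\ref{LemOrth}(2) we have $\nabla_\mu\otimes\nabla_\nu\in\bK^{\ge0}$. Hence $\bK^{\ge0}$ is closed under tensor products, and by duality so is $\bK^{\le0}$. It follows that $\bT$ is closed under tensor products and duals, so it is a pretannakian category.

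For a complex $C$, let $C^{\ge0}$ be the subcomplex of terms in non-negative degrees. Since $\bD\subset\bT$, the degree zero cohomology of $C^{\ge0}$ for our $t$-structure embeds into $C^0$ and surjects onto that of $C$. So $C\in\bT$ is a subquotient of $C^0\in\bD$, which proves (1).

In (2), the maps $M^\lambda(f)$ are injective by Lemma~\ref{LemFilt}(1). By \eqref{EqHom}, the cone of $f$ lies in $\bK^{\ge0}$, which means that $f$ is a monomorphism in $\bT$.
\end{proof}

\section{Diagrams and minimal cuts}\label{SecCut}

\subsection{Free categories}

\subsubsection{}\label{DefFree} Fix an alphabet and a set of {\bf generators}. A generator is a formal morphism $\unit\to w$, invariant under $G_w$, which we draw as a vertex with one leg for each point of the word $w$. A generator written as $y\to y'$ stands for the corresponding $\unit\to y^\ast\otimes y'$.

A {\bf diagram} on a word $x$ is a finite graph whose {\bf nodes} are the points of $x$, which have valency one, and some {\bf vertices} labelled by generators. Each edge joins two legs of dual colours, or two points of dual colours, or a leg and a point of the same colour. An edge has the weight of its colour. Diagrams are taken up to isomorphisms which fix $x$. We assume the following.
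\begin{enumerate}
\item[(N1)] There are finitely many diagrams on each word.
\item[(N2)] If $x$ carries a connected diagram with at least one vertex, then $x$ has no subset of weight $|x|/2$.
\end{enumerate}
By (N2), the only diagram on the empty word is empty. We thus have a word category $\tA$ in which the diagrams on $z^\ast\sqcup x$ form a basis of $\tA(z,x)$. Composition is by gluing, where a circle without vertices is given the value $0$. (Any other values for the circles would serve equally well.)

\subsubsection{} For a set $A$ of nodes in a diagram, let $\kappa(A)$ be the total weight of the edges with exactly one end in $A$. It is unchanged if $A$ is replaced by its complement. One checks edge by edge that
\begin{align}
\kappa(A\cap B)+\kappa(A\cup B)&\le\kappa(A)+\kappa(B),\label{EqSub}\\
\kappa(A\setminus B)+\kappa(B\setminus A)&\le\kappa(A)+\kappa(B).\label{EqPosi}
\end{align}

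\begin{lemma}\label{LemReg}
Consider a diagram on $x$ and a subset $y\subset x$. Among the sets $A$ of nodes with $A\cap x=y$, there is a unique one which minimises $\kappa$. We call it the {\bf region} $R(y)$. Disjoint subsets of $x$ have disjoint regions, and $R(x\setminus y)$ is the complement of $R(y)$.
\end{lemma}
\begin{proof}
If there were two minimisers, then by \eqref{EqSub} there would be two minimisers $A\subsetneq B$. Let $Q$ run over the connected components of the subgraph induced on $B\setminus A$. The numbers $\kappa(A\cup Q)-\kappa(A)$ are non-negative and add up to $\kappa(B)-\kappa(A)=0$, so they vanish. But each is a sum, with signs, of the weights of all edges leaving $Q$. This contradicts (N2) for the diagram formed by $Q$ and these edges.

If $y$ and $y'$ are disjoint, then \eqref{EqPosi} shows that $R(y)\setminus R(y')$ is again a minimiser for $y$, so it equals $R(y)$. The last statement follows from uniqueness.
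\end{proof}

Note that regions can be computed separately in each connected component.

\subsubsection{}\label{DefUp} A diagram $u:z\to x$ is {\bf upward} if no edge has both ends in $z^\ast$, and $R(x)$ contains all vertices. In that case $|z|=\kappa(R(x))\le\kappa(x)\le|x|$, with equality throughout if and only if $u$ is a bijection.

A diagram on $z_1\sqcup z_2\sqcup z_3$ is {\bf primitive} if no edge has both ends in the same $z_a$, and $R(z_a)=z_a$ for all $a$. If $z_3$ is empty, then $R(z_1)$ and $R(z_2)$ are complementary, so the primitive diagrams are just the bijections between $z_1^\ast$ and $z_2$.

We write $\tU(z,x)$ and $\tP(z_1,z_2,z_3)$ for the spans of the upward and the primitive diagrams.

\begin{lemma}\label{LemCut}
\begin{enumerate}
\item Consider diagrams $u_a:z_a\to x_a$ with no edge inside $z_a^\ast$, and a diagram $p$ on $z_1\sqcup z_2\sqcup z_3$ with no edge inside any $z_a$. In the diagram $\gamma=(u_1\otimes u_2\otimes u_3)\circ p$, let $B_a$ consist of $x_a$ and the vertices of $u_a$. Then $R(x_a)=B_a$ for all $a$ if and only if all $u_a$ are upward and $p$ is primitive.
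\item Composition gives an isomorphism
\begin{equation}\label{EqFree}
\bigoplus_{z_1,z_2,z_3}\Big(\bigotimes_{a=1}^3\tU(z_a,x_a)\Big)\otimes_{G}\tP(z_1,z_2,z_3)\;\to\;\tA(\unit,x_1\otimes x_2\otimes x_3).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The assumptions in (1) ensure that gluing creates no circles, and that the points of $z_a$ correspond to the edges of $\gamma$ which leave $B_a$. For $x_a\subset A\subset B_a$, the value $\kappa(A)$ is the same in $\gamma$ and in $u_a$. For a set $Q$ of vertices of $p$, the value $\kappa(B_a\cup Q)$ in $\gamma$ equals $\kappa(z_a\cup Q)$ in $p$. This proves `only if'.

For the converse, set $A=R(x_a)$. For $b\not=a$ we have $\kappa(B_b\setminus A)\ge\kappa(B_b)$, as $u_b$ is upward. By \eqref{EqPosi} we get $\kappa(A\setminus B_b)\le\kappa(A)$, so $A$ is disjoint from $B_b$. Similarly, $\kappa(A\cap B_a)\ge\kappa(B_a)$ and \eqref{EqSub} give $\kappa(A\cup B_a)\le\kappa(A)$, so $A$ contains $B_a$. Thus $A=B_a\cup Q$ for a set $Q$ of vertices of $p$, and $Q$ is empty since $p$ is primitive.

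For (2), take a diagram on $x_1\sqcup x_2\sqcup x_3$. For each $a$, cut the edges which leave $R(x_a)$, so that an edge between two regions is cut twice. This writes the diagram as in (1) with $B_a=R(x_a)$, and such an expression is unique up to bijections of the $z_a$. By (1), diagrams therefore correspond to the $G$-orbits of tuples $(u_1,u_2,u_3,p)$ with $u_a$ upward and $p$ primitive. These orbits form a basis of the left-hand side of \eqref{EqFree}.
\end{proof}

\subsection{Symmetrised relations}

\subsubsection{}\label{DefRel} Fix a set of letters, called {\bf variables}, whose duals occur in no generator. A leg coloured by a variable always ends at a point. A {\bf rearrangement} of a diagram is obtained by a permutation of the points coloured by variables. We also assign a {\bf level} in $\mN$ to each generator, and let the level of a diagram be the sum over its vertices.

A {\bf pattern} is a connected diagram with two differently labelled vertices, joined by one edge, on a word $w$ in which only variables are repeated. We fix a set of patterns of positive level, up to rearrangement. For each of them we fix a relation
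$$r\;=\;r^0-r'\;\in\;\tA(\unit,w),$$
where $r^0$ is the sum of the distinct rearrangements of the pattern, and $r'$ is a $G_w$-invariant combination of diagrams of lower level. Let $\bA$ be the quotient of $\tA$ by the tensor ideal generated by these relations.

\subsubsection{} A {\bf site} of a diagram $\gamma$ is an edge $\sigma$ whose two ends form one of the chosen patterns. The {\bf class} of $(\gamma,\sigma)$ is the set of diagrams obtained by redistributing the variable legs of these two vertices between them. Replacing the pattern by its relation gives an {\bf instance}
$$\rho(\gamma,\sigma)\;=\;\rho^0(\gamma,\sigma)-\rho'(\gamma,\sigma),$$
where $\rho^0(\gamma,\sigma)$ is the sum over the class, and $\rho'(\gamma,\sigma)$ has lower level. By rigidity, the part of the tensor ideal in $\tA(\unit,x)$ is spanned by the composites $f\circ r$ with $f:w\to x$. So it is the span $I(x)$ of the instances on $x$.

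Given a partition $x=x_1\sqcup x_2\sqcup x_3$, a site is {\bf intact} if none of the regions $R(x_a)$ contains exactly one of its ends. We write $\rho^{\ini}(\gamma,\sigma)$ for the sum of those diagrams in the class of $(\gamma,\sigma)$ in which $\sigma$ is intact.

\begin{prop}\label{PropRel}
Assume {\rm (N1)}, {\rm (N2)} and the following conditions.
\begin{enumerate}
\item[(C1)] For each connected diagram $\gamma$, each partition of its points into three parts and each site $\sigma$, we have $\rho^{\ini}(\gamma,\sigma)\not=0$.
\item[(C2)] For each such diagram and partition, let $\gamma'$ run over the rearrangements of $\gamma$ and $\sigma$ over their sites. The span of the $\rho^{\ini}(\gamma',\sigma)$ has at least the dimension of the span of the $\rho^0(\gamma',\sigma)$.
\item[(C3)] For each word $x$ there is an integer-valued function $h$ on diagrams on subsets of $x$, additive over components, with the following properties when diagrams are compared first by level and then by $h$. Every class has a unique highest member. If a connected diagram $\gamma$ is highest in its class for two sites $\sigma$ and $\sigma'$, then $\rho(\gamma,\sigma)-\rho(\gamma,\sigma')$ is a combination of instances whose terms are all lower than $\gamma$.
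\end{enumerate}
Then $\bA$ is a word category with a factorisation structure. The space $U(z,x)$ lies in the image of $\tU(z,x)$, and the upward diagrams of level $0$ are linearly independent elements of it.
\end{prop}

\begin{proof}
Fix $x=x_1\sqcup x_2\sqcup x_3$ and write $I=I(x)$. Let $I^0$ and $I^{\ini}$ be the spans of all $\rho^0(\gamma,\sigma)$ and all $\rho^{\ini}(\gamma,\sigma)$, for diagrams $\gamma$ on $x$.

\emph{Step 1: $\dim I\le\dim I^0$.} This is the argument of the diamond lemma \cite{Bergman}. Suppose $\gamma$ is highest in its class for two sites $\sigma,\sigma'$. We claim that $\rho(\gamma,\sigma)$ and $\rho(\gamma,\sigma')$ agree modulo instances with all terms lower than $\gamma$. If the sites lie in the same component, this follows from (C3). Otherwise write $\gamma=\delta\otimes\delta'\otimes\gamma''$, with $\sigma$ in $\delta$ and $\sigma'$ in $\delta'$. Then both are congruent to $\rho(\delta,\sigma)\otimes\rho(\delta',\sigma')\otimes\gamma''$.

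For each diagram $\gamma$ which is highest in its class for some site, choose one such site $\sigma_\gamma$. By the claim and induction, the instances $\rho(\gamma,\sigma_\gamma)$ span $I$. The elements $\rho^0(\gamma,\sigma_\gamma)\in I^0$ have distinct highest terms, so they are linearly independent.

\emph{Step 2: $\dim I^0\le\dim I^{\ini}$.} Group together the diagrams which differ by rearrangements within components. This decomposes $\tA(\unit,x)$ as a direct sum of spaces $\bigotimes_\delta E_\delta$, where $\delta$ runs over the components of a diagram and $E_\delta$ is spanned by the rearrangements of $\delta$. The quotient by $I^0$ is the direct sum of the spaces $\bigotimes_\delta E_\delta/E^0_\delta$, with $E^0_\delta$ spanned by the $\rho^0$ in $E_\delta$. The same holds for $I^{\ini}$, so the inequality follows from (C2).

\emph{Step 3: leading terms.} Define the cost of a diagram on $x$ as $\sum_a\kappa(R(x_a))$. Under \eqref{EqFree} it equals $\sum_a|z_a|$. Let $\sigma$ be intact in $\gamma$, and let $\gamma'$ be in the class of $(\gamma,\sigma)$. We identify the nodes of $\gamma$ and $\gamma'$, and write $\kappa'$ and $R'$ for $\gamma'$. The functions $\kappa$ and $\kappa'$ agree on sets which contain both or neither of the ends of $\sigma$. Therefore
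$$\kappa'(R'(x_a))\;\le\;\kappa'(R(x_a))\;=\;\kappa(R(x_a)),$$
with equality if and only if $R'(x_a)=R(x_a)$. If $\sigma$ is intact in $\gamma'$, then equality holds by symmetry. So $\sigma$ is intact in $\gamma'$ if and only if $\gamma'$ has the same three regions as $\gamma$, and otherwise $\gamma'$ has smaller cost.

By (C1), every class contains such a $\gamma$. Hence, if we grade $\tA(\unit,x)$ by the pair (level, cost), ordered lexicographically, then $\rho^{\ini}$ is the top component of the instance $\rho$.

\emph{Step 4: a complement to $I^{\ini}$.} Let $J(z,x)\subset\tU(z,x)$ be spanned by the following elements: for an upward diagram $u$ with a site $\sigma$, take the sum of the upward diagrams in the class of $(u,\sigma)$. Define $J(z_1,z_2,z_3)\subset\tP(z_1,z_2,z_3)$ in the same way, with primitive diagrams.

Write $\gamma=(u_1\otimes u_2\otimes u_3)\circ p$ as in \eqref{EqFree}. The intact sites of $\gamma$ are precisely the sites of the four factors. If $\sigma$ is one of them, the class of $(\gamma,\sigma)$ is obtained by letting the factor containing $\sigma$ run over its own class. By Step~3 and Lemma~\ref{LemCut}(1), the site remains intact precisely when that factor remains upward, respectively primitive. Thus $I^{\ini}$ is the image under \eqref{EqFree} of the tensors which have at least one factor in a space $J$.

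Declare the diagrams to be orthonormal, and let $U\subset\tU$ and $P\subset\tP$ be the orthogonal spaces of the spaces $J$. They are complements, since the $J$ are defined over $\mQ$. They are compatible with bijections and graded by level, and they contain all upward, respectively primitive, diagrams of level $0$. The space
$$W\;=\;\bigoplus_{z_1,z_2,z_3}\Big(\bigotimes_{a=1}^3U(z_a,x_a)\Big)\otimes_{G}P(z_1,z_2,z_3)$$
is then a complement to $I^{\ini}$ in $\tA(\unit,x)$, graded by level and cost.

\emph{Step 5: conclusion.} By Steps~3 and~4 and induction on the degree, $W+I=\tA(\unit,x)$. By Steps~1 and~2 we have $\dim I\le\dim I^{\ini}$, so the sum is direct and $W\simeq\bA(\unit,x)$. Each of the spaces $U$ and $P$ is contained in such a space $W$, so it embeds into $\bA$. We have now proved (F3). By \ref{DefUp}, the case $x_3=\varnothing$ is (F2), and (F1) holds as well. The case $x=\varnothing$ gives $\End(\unit)=k$.
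\end{proof}

\subsubsection{}\label{OneSite} For a connected diagram with at most one site, (C2) follows from (C1), because distinct classes are disjoint. If no connected diagram has more than one site, then (C3) holds too: choose one member in each class of connected diagrams, and let $h$ count the chosen components.

\section{A monomorphism which never splits}\label{SecA}

\subsection{The category}

Our relations are modelled on the algebra generated by a one-sided invertible operator, as in \cite{Jacobson}. They encode it in a quiver without oriented cycles, in the spirit of \cite{NRS}.

\subsubsection{}\label{DefGenA} We use five letters and their duals, with weights
$$|X|=10,\qquad|Y_1|=31,\qquad|Z_1|=32,\qquad|Y_2|=33,\qquad|Z_2|=34.$$
The only variable is $X$. For $\alpha\in\{1,2\}$, $i\in\mN$ and $m\in\mZ$, the generators are
\begin{gather*}
\eta:\unit\to X,\qquad e^\alpha_i:\unit\to Y_\alpha\otimes X^{\otimes i},\qquad t_m:\unit\to Y_1\otimes Y_2\otimes X^{\otimes(10+|m|)},\\
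j_\alpha:Y_\alpha\to Z_\alpha,\qquad g^+_\alpha,\,g^-_\alpha:Y_\alpha\to Z_\alpha\otimes X.
\end{gather*}
The $g_\alpha^\pm$ have level $1$ and all other generators have level $0$. We call the $e_i^\alpha$ and the $t_m$ {\bf main} generators.

A connected diagram with vertices is either a single vertex, or a main vertex with a $j$- or $g$-vertex attached to some of its $Y$-legs. This makes (N1) clear. Apart from $\eta$, which has a single point, such a diagram has either one point not coloured by $X$, or two such points of different weights. A sum of the weights of its points, with any signs, is therefore nonzero modulo $10$. So (N2) holds.

\subsubsection{}\label{DefPol} A {\bf polynomial} of degree $d$ from $y$ to $y'$ is a morphism $y\to y'\otimes X^{\otimes d}$ which is invariant under the symmetric group $S_d$. Polynomials can be composed and tensored, by doing so in $\tA$ and then averaging over all permutations of the factors $X$. These operations satisfy the axioms of a monoidal category, and we write them as products. Every generator is a polynomial, and $\eta$ is a polynomial of degree $1$ from $\unit$ to $\unit$.

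\subsubsection{} Let $\cV_\alpha$ be the vector space with basis $\{e_i^\alpha\mid i\in\mN\}$, and set $e_i^\alpha=0$ for $i<0$. Define operators $s_\alpha^\pm$ on $\cV_\alpha$ by $s_\alpha^\pm e^\alpha_i=e^\alpha_{i\pm1}$. They also act on the space of all formal sums $\sum_{a,b}c_{ab}\,e^1_ae^2_b$, where both $s_1^\pm$ commute with both $s_2^\pm$. In this space we put
$$t_m=\sum_{a-b=m}e^1_ae^2_b.$$
The $t_m$ and the $e^1_ae^2_b$ are linearly independent. Their span $\cM$ is stable under the four operators, since
\begin{equation}\label{EqShift}
\begin{aligned}
s_1^-t_m&=t_{m-1},&\qquad s_1^+t_m&=t_{m+1}-e^1_0e^2_{-m-1},\\
s_2^-t_m&=t_{m+1},&\qquad s_2^+t_m&=t_{m-1}-e^1_{m-1}e^2_0.
\end{aligned}
\end{equation}

Each basis element of $\cV_1$, $\cV_2$ or $\cM$ is the name of a polynomial, and thus has a degree. If $c$ is a combination of basis elements of degree at most $d$, we write $[c]_d$ for the polynomial of degree $d$ obtained by multiplying each term by the appropriate power of $\eta$. The operators $s_\alpha^\pm$ raise the degree by at most $1$. For such $c$ in $\cV_\alpha$ or $\cM$ we can therefore define
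\begin{equation}\label{EqRel}
r_\alpha^\pm(c,d)\;=\;g_\alpha^\pm\,[c]_d-j_\alpha\,[s_\alpha^\pm c]_{d+1}.
\end{equation}

\subsubsection{}\label{DefAA} Our relations are the polynomials $(d+1)\,r^\pm_\alpha(c,d)$, where $c$ is a main generator of degree $d$ with a $Y_\alpha$-leg. They have the form required in \ref{DefRel}, and the sites of a diagram are the edges which join a $g$-vertex to a main vertex. We write $\bA$ for the quotient of $\tA$.

For general $c$ and $d$, the polynomial \eqref{EqRel} is a combination of instances of level $1$. Indeed, it is linear in $c$, increasing $d$ multiplies it by $\eta$, and we have $r_1^\pm(e^1_ae^2_b,a+b)=r_1^\pm(e^1_a,a)\,e^2_b$ and similarly for $r_2^\pm$.

\begin{prop}\label{PropA}
The relations in \ref{DefAA} satisfy {\rm (C1)}, {\rm (C2)} and {\rm (C3)}.
\end{prop}

\subsection{Verification of the conditions}

\begin{lemma}\label{LemGood}
Let $\gamma$ be a connected diagram on $x=x_1\sqcup x_2\sqcup x_3$, and let $\sigma$ be a site joining a $g$-vertex $g$ to the main vertex $c$. There is a non-empty set $S_\sigma$ of $X$-points, with at least three elements if $c$ is labelled by some $t_m$, such that $\sigma$ is intact in every rearrangement of $\gamma$ in which the $X$-leg of $g$ ends in $S_\sigma$.
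\end{lemma}
\begin{proof}
We may assume that the $Z$-leg of $g$ ends in $x_1$. The weights $10$, $|Y_\alpha|$ and $|Y_\alpha|+1$ of the three edges at $g$ satisfy the strict triangle inequalities. Hence $g$ lies in a region if and only if at least two of its three neighbours do. In particular, $\sigma$ is intact in each of the following situations:
\begin{enumerate}[label=(\alph*)]
\item the $X$-leg of $g$ ends in $x_2$ and $c\notin R(x_3)$, or it ends in $x_3$ and $c\notin R(x_2)$;
\item the $X$-leg of $g$ ends in $x_1$ and $c\in R(x_1)$.
\end{enumerate}

Suppose that $c\in R(y)$ in some rearrangement, for a subset $y\subset x$. There are at most two other vertices, and adding one of them to a set containing $c$ increases $\kappa$ by at most $|X|+|Z_\alpha|-|Y_\alpha|=11$. Adding all of them to $R(y)$ shows that
\begin{equation}\label{EqEst}
|x|-|y|\;\le\;\kappa(R(y))+22\;<\;|y|+22.
\end{equation}
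Call a subset of $x$ large if it has at least as many $X$-points as we require of $S_\sigma$. If $y\subset x_2\sqcup x_3$ satisfies \eqref{EqEst}, then $y$ is large. Indeed, if $c$ is some $e_i^\alpha$, then $|x|\ge42$, so $y$ is a non-empty set of $X$-points. If $c$ is some $t_m$, then $|x|\ge173$, so $|y|>75$, while $y$ has at most one point not coloured by $X$. We now distinguish three cases.

Suppose first that $c\in R(x_2)$ in some rearrangement. Then $x_2$ is large, and \eqref{EqEst} together with $|x_1|\ge32$ gives $|x_2|>|x_3|$. For the same reason, there is then no rearrangement with $c\in R(x_3)$. By (a), we can let $S_\sigma$ consist of the $X$-points in $x_2$. The case with $x_2$ and $x_3$ exchanged is identical.

Suppose next that $c$ never lies in $R(x_2)$ or $R(x_3)$, and that $x_2\sqcup x_3$ is large. By (a), we can take the $X$-points in $x_2\sqcup x_3$.

Finally, suppose that $x_2\sqcup x_3$ is not large. Then $x_1$ is large. Moreover, $c$ never lies in $R(x_2\sqcup x_3)$, so it always lies in $R(x_1)$. By (b), we can take the $X$-points in $x_1$.
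\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropA}]
For connected diagrams with one site, (C1) and (C2) follow from Lemma~\ref{LemGood} and \ref{OneSite}. A connected diagram with more than one site consists of a vertex $c=t_m$, joined by sites $\sigma_1$ and $\sigma_2$ to vertices $g_1\in\{g_1^+,g_1^-\}$ and $g_2\in\{g_2^+,g_2^-\}$. Let $S$ be its set of $X$-points and $N$ the cardinality of $S$. Its rearrangements are the diagrams $\gamma_{ab}$, for $a\not=b$ in $S$, in which the $X$-legs of $g_1$ and $g_2$ end at $a$ and $b$ respectively. There are $2N$ instances, with
$$\rho^0_{1,b}=\sum_{a\not=b}\gamma_{ab}\qquad\mbox{and}\qquad\rho^0_{2,a}=\sum_{b\not=a}\gamma_{ab}.$$
Condition (C1) holds because $S_{\sigma_1}$ and $S_{\sigma_2}$ have more than one element.

For (C2), note that $\sum_b\rho^0_{1,b}=\sum_a\rho^0_{2,a}$. It thus suffices to show that the solutions $(\xi_b,\zeta_a)$ of
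$$\sum_b\xi_b\,\rho^{\ini}_{1,b}\;=\;\sum_a\zeta_a\,\rho^{\ini}_{2,a}$$
form a space of dimension at most one. Comparing coefficients of $\gamma_{ab}$, we see that $\xi_b\in\{0,\zeta_a\}$ if $a\in S_{\sigma_1}$, and $\zeta_a\in\{0,\xi_b\}$ if $b\in S_{\sigma_2}$. Fix $a_0\in S_{\sigma_1}$ and suppose that $\zeta_{a_0}=0$. Then $\xi_b=0$ for all $b\not=a_0$. For any $a$ we can choose $b\in S_{\sigma_2}\setminus\{a,a_0\}$, which gives $\zeta_a=0$. Choosing $a\in S_{\sigma_1}\setminus\{a_0\}$ then gives $\xi_{a_0}=0$. This proves (C2).

For (C3), number the points of $x$. Let $h$ be the sum of the end points of the $X$-legs of all vertices $g_2^\pm$, minus the corresponding sum for the vertices $g_1^\pm$. Every class has a unique highest member. Since $N\ge3$, the diagram $\gamma_{ab}$ is highest for both of its sites only if $a=\min S$ and $b=\max S$. It is then higher than all its other rearrangements.

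Let $s_\alpha$ and $r_\alpha$ carry the same sign as $g_\alpha$, and let $d=N-2$ be the degree of $c$. Since $s_1s_2c=s_2s_1c$, expanding \eqref{EqRel} gives an identity of polynomials
$$g_2\,r_1(c,d)-g_1\,r_2(c,d)\;=\;j_2\,r_1(s_2c,d+1)-j_1\,r_2(s_1c,d+1).$$
The left-hand side, multiplied by $N(N-1)$, is $\sum_{b'}\rho_{1,b'}-\sum_{a'}\rho_{2,a'}$. For $a=\min S$ and $b=\max S$, all instances in this sum other than $\rho_{1,b}$ and $\rho_{2,a}$ involve only diagrams lower than $\gamma_{ab}$. By \ref{DefAA}, the right-hand side is a combination of instances of level $1$, whereas $\gamma_{ab}$ has level $2$. This proves (C3).
\end{proof}

\subsection{The obstruction}

By Propositions~\ref{PropA} and~\ref{PropRel} and Theorem~\ref{ThmEmb}, the category $\bA$ embeds into a pretannakian category $\bT$ over $k$, which is generated by the five letters.

\begin{lemma}\label{LemMono}
The morphisms $\eta$, $e_0^\alpha$ and $j_\alpha$ are monomorphisms in $\bT$.
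\end{lemma}
\begin{proof}
The morphisms $\eta$ and $e^\alpha_0$ are upward diagrams of level $0$ with source $\unit$. They are nonzero by Proposition~\ref{PropRel}, and hence monomorphisms.

An upward diagram $u:z\to Y_\alpha$ is connected and has $|z|\le|Y_\alpha|$. So it is the identity, or a single vertex $e_i^\alpha$ with $10i<|Y_\alpha|$. Since $|Y_\alpha|<|Z_\alpha|$, in each case $j_\alpha\circ u$ is an upward diagram of level $0$. By Proposition~\ref{PropRel}, composition with $j_\alpha$ thus maps $U(z,Y_\alpha)$ injectively into $U(z,Z_\alpha)$, and Theorem~\ref{ThmEmb}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Let $F:\bT\to\bC$ be an exact monoidal functor to an abelian rigid monoidal category. Suppose that $v:F(X)\to\unit$ satisfies $v\circ F(\eta)=\id_\unit$. We will show that $\bC$ is zero.

To a polynomial $f$ of degree $d$ we assign the morphism $(\id\otimes v^{\otimes d})\circ F(f)$ in $\bC$. As $v^{\otimes d}$ is $S_d$-invariant, this respects the operations in \ref{DefPol}, and it sends $\eta$ to $\id_\unit$. We keep the same symbols for the resulting objects and morphisms in $\bC$. By Lemma~\ref{LemMono}, the morphisms $j_\alpha$ and $e_0^\alpha$ are monomorphisms in $\bC$, so their duals are epimorphisms.

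Let $\tau_m:Y_2^\ast\to Y_1$ correspond to $t_m:\unit\to Y_1\otimes Y_2$. Write $e=e_0^1:\unit\to Y_1$ and $f=(e_0^2)^\ast:Y_2^\ast\to\unit$. By \eqref{EqShift} and \eqref{EqRel}, we have in $\bC$
\begin{gather}
g_1^+\circ\tau_0=j_1\circ\tau_1,\qquad g_1^-\circ\tau_1=j_1\circ\tau_0,\qquad g_1^-\circ e=0,\label{EqLeft}\\
\tau_0\circ(g_2^-)^\ast=\tau_1\circ j_2^\ast,\qquad\tau_1\circ(g_2^+)^\ast=(\tau_0-e\circ f)\circ j_2^\ast.\label{EqRight}
\end{gather}

Since $j_1$ is a monomorphism, \eqref{EqLeft} shows that $\tau_0$, $\tau_1$ and $g_1^-\circ\tau_1$ have the same kernel. Hence $\im\tau_0\simeq\im\tau_1$, and $g_1^-$ restricts to a monomorphism on $\im\tau_1$. As $g_1^-\circ e=0$, we find $\im e\cap\im\tau_1=0$. So if $q:Y_1\to Y_1/\im\tau_1$ is the projection, then $q\circ e$ is a monomorphism.

Since $j_2^\ast$ is an epimorphism, \eqref{EqRight} shows that $\im\tau_1\subset\im\tau_0$ and $q\circ\tau_0=q\circ e\circ f$. As $f$ is an epimorphism, $\im\tau_0/\im\tau_1=\im(q\circ\tau_0)$ is isomorphic to $\unit$. With $K=\im\tau_0$, we have obtained an exact sequence
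$$0\to K\to K\to\unit\to0.$$
Lemma~\ref{LemDim} gives $\dim K=\dim K+\id_\unit$. Hence $\id_\unit=0$ and $\bC$ is zero.
\end{proof}

\section{Targets with projective objects}\label{SecB}

\subsection{The category}

\subsubsection{} We now use a letter $Y$ of weight $1$ and variables $X_n$ of weight $4n+2$, for $n\ge1$, together with their duals. For $1\le a\le n$, the generators are
$$\eta_n:\unit\to X_n,\qquad\phi_{n,a}:\unit\to Y\otimes X_n^{\otimes2},\qquad\psi_{n,a}:\unit\to Y^\ast\otimes X_n^{\otimes3}.$$
The $\psi_{n,a}$ have level $1$ and the others have level $0$.

In any rigid monoidal category, given morphisms $\psi:\unit\to Y^\ast\otimes V^{\otimes3}$ and $\phi:\unit\to Y\otimes V^{\otimes2}$, let $\langle\psi,\phi\rangle:\unit\to V^{\otimes5}$ be obtained by contracting $Y^\ast$ with $Y$ and summing over the ten shuffles of the factors $V$. We impose the relations
\begin{equation}\label{EqRelB}
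\langle\psi_{n,a},\phi_{n,b}\rangle\;=\;\delta_{ab}\,\eta_n^{\otimes5},\qquad\mbox{for $1\le a,b\le n$}.
\end{equation}

\begin{lemma}\label{LemB}
These generators and relations satisfy the assumptions of Proposition~\ref{PropRel}.
\end{lemma}
\begin{proof}
A connected diagram with vertices is a single vertex, or a $\psi$-vertex joined to a $\phi$-vertex. Every generator involves a variable, and each variable occurs in finitely many generators, so (N1) holds. For (N2), the generator $\eta_n$ has one point, the words of $\phi_{n,a}$ and $\psi_{n,a}$ have odd weight, and a diagram with two vertices has five points, each of weight $2$ modulo $4$.

By \ref{OneSite}, it remains to check (C1). Consider a site, and let $n_1\ge n_2\ge n_3$ be the numbers of its five points in $x_1,x_2,x_3$. Since $|X_n|>|Y|$, the $\psi$-vertex lies in $R(x_a)$ if and only if at least two of its variable legs end in $x_a$. The $\phi$-vertex lies in $R(x_a)$ if both of its variable legs end in $x_a$, lies outside if neither does, and otherwise goes with the $\psi$-vertex.

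If $n_1\ge4$, attach the $\phi$-vertex to two points of $x_1$. Then both vertices lie in $R(x_1)$. If $n_1\le3$, attach it to one point of $x_1$ and one of $x_2$. Then $R(x_1)$ and $R(x_2)$ do not separate the two vertices, and $R(x_3)$ contains neither of them since $n_3\le1$. In both cases the site is intact.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
By Lemma~\ref{LemB}, Proposition~\ref{PropRel} and Theorem~\ref{ThmEmb}, there is a pretannakian category $\bT'$ over $k$ in which \eqref{EqRelB} holds and all $\eta_n$ are nonzero. Let $F:\bT'\to\bC$ be a tensor functor to a tensor category with a nonzero projective object $Q$. We will show that $\bC$ has an infinite dimensional morphism space, so that it is not pretannakian.

The object $V=Q\otimes Q^\ast$ is injective, and $\iota=\co_Q:\unit\to V$ is a monomorphism. Fix $n$. Since $F(\eta_n)$ is a monomorphism, there is $v:F(X_n)\to V$ with $v\circ F(\eta_n)=\iota$. Applying $v$ to all variable legs of $F(\psi_{n,a})$ and $F(\phi_{n,b})$ gives morphisms $\psi_a$ and $\phi_b$ in $\bC$ with
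$$\langle\psi_a,\phi_b\rangle\;=\;\delta_{ab}\,\iota^{\otimes5}.$$
As $\iota^{\otimes5}\not=0$, the morphisms $\phi_1,\ldots,\phi_n$ are linearly independent in $\Hom(\unit,F(Y)\otimes V^{\otimes2})$. This space does not depend on $n$, so it is infinite dimensional.
\end{proof}

\section{Further consequences}\label{SecCons}

In this section $\bT$ is the category from Theorem~\ref{ThmA}.

\subsection{Ultraproducts}

Since Theorem~\ref{ThmA} puts no finiteness condition on the target, it shows that $\bT$ cannot be reached by interpolation from the standard families.

\begin{corollary}
There is no tensor functor from $\bT$ to an ultraproduct of tensor categories, over arbitrary fields, each of which is of one of the following kinds:
\begin{enumerate}
\item a tensor category in which every short exact sequence splits;
\item a pretannakian category of moderate growth over an algebraically closed field, assumed Frobenius exact if the characteristic is positive;
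\item a strongly discrete pretannakian category over an algebraically closed field, in the sense of \cite{HS}.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\cS$ be the class of tensor categories in which each monomorphism is split by some exact monoidal functor to a nonzero abelian rigid monoidal category. It is closed under ultraproducts, since we can take the ultraproduct of these functors. By Theorem~\ref{ThmA}, there is no tensor functor from $\bT$ to a member of $\cS$.

The categories in (1) lie in $\cS$. Those in (2) have a tensor functor to a semisimple category, by \cite{Del02} and \cite[Theorem~1.1]{CEO1}. In (3), each short exact sequence splits over a nonzero \'etale algebra, see \cite[\S 1.2]{HS}. Every module over such an algebra is a summand of a free module, so the modules form an abelian rigid category.
\end{proof}

\subsection{A category in which nothing splits}

\begin{corollary}\label{CorNever}
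There is a tensor category $\bE$ over a field of characteristic zero which has non-split short exact sequences, and such that every tensor functor out of $\bE$ sends every non-split short exact sequence to a non-split one.
\end{corollary}
\begin{proof}
The colimit of a chain of tensor functors is a tensor category over the union of the fields, and each short exact sequence in it comes from some stage.

Given a tensor category $\bC$, well-order the isomorphism classes $\xi_\beta$ of its short exact sequences. We define a chain $(\bC_\beta)$ which starts from $\bC$, taking colimits at limit ordinals. If some tensor functor out of $\bC_\beta$ splits the image of $\xi_\beta$, let $\bC_\beta\to\bC_{\beta+1}$ be such a functor. Otherwise let it be the identity. Denote the colimit by $\bC'$, and let $\bE$ be the colimit of the chain obtained by applying $\bC\mapsto\bC'$ repeatedly, starting from $\bT$.

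A short exact sequence in $\bE$ is the image of some $\xi_\beta$ considered in this process. If a tensor functor out of $\bE$ splits it, then one out of the corresponding $\bC_\beta$ does, so it is already split in $\bC_{\beta+1}$ and hence in $\bE$. By Theorem~\ref{ThmA}, the image of $\eta$ in $\bE$ is a non-split monomorphism.
\end{proof}

The objects of $\bE$ need not have finite length, and we do not know whether there is a pretannakian category of characteristic zero with the same property.

\begin{thebibliography}{CFSSM}

\bibitem[BE]{BE} D.~Benson, P.~Etingof: Symmetric tensor categories in characteristic 2. Adv. Math. 351 (2019), 967--999.

\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, V.~Ostrik: New incompressible symmetric tensor categories in positive characteristic. Duke Math. J. 172 (2023), 105--200.

\bibitem[Be]{Bergman} G.M.~Bergman: The diamond lemma for ring theory. Adv. Math. 29 (1978), 178--218.

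\bibitem[Bz1]{Be1} R.~Bezrukavnikov: Quasi-exceptional sets and equivariant coherent sheaves on the nilpotent cone. Represent. Theory 7 (2003), 1--18.

\bibitem[Bz2]{Be2} R.~Bezrukavnikov: Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves. Invent. Math. 166 (2006), 327--357.

\bibitem[Co1]{Tann} K.~Coulembier: Tannakian categories in positive characteristic. Duke Math. J. 169 (2020), 3167--3219.

\bibitem[Co2]{AbEnv} K.~Coulembier: Monoidal abelian envelopes. Compos. Math. 157 (2021), 1584--1609.

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof, V.~Ostrik: On Frobenius exact symmetric tensor categories. With an appendix by A.~Kleshchev. Ann. of Math. 197 (2023), 1235--1279.

\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof, V.~Ostrik: Incompressible tensor categories. arXiv:2306.09745.

\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels: Monoidal abelian envelopes with a quotient property. J. Reine Angew. Math. 794 (2023), 179--214. arXiv:2103.00094.

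\bibitem[CS]{CS} K.~Coulembier, A.~Snowden: The second Delannoy category. arXiv:2601.15574.

\bibitem[CFSSM]{CFSSM} S.X.~Cui, M.H.~Freedman, O.~Sattath, R.~Stong, G.~Minton: Quantum max-flow/min-cut. J. Math. Phys. 57 (2016), 062206.

\bibitem[De1]{Del90} P.~Deligne: Cat\'egories tannakiennes. The Grothendieck Festschrift, Vol. II, 111--195, Progr. Math. 87, Birkh\"auser, 1990.

\bibitem[De2]{Del02} P.~Deligne: Cat\'egories tensorielles. Mosc. Math. J. 2 (2002), 227--248.

\bibitem[De3]{Del07} P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. Algebraic groups and homogeneous spaces, 209--273, Tata Inst. Fund. Res., 2007.

\bibitem[DM]{DM} P.~Deligne, J.S.~Milne: Tannakian categories. Hodge cycles, motives, and Shimura varieties, 101--228, Lecture Notes in Math. 900, Springer, 1982.

\bibitem[EK]{EK} P.~Etingof, A.S.~Kannan: Lectures on symmetric tensor categories. arXiv:2103.04878.

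\bibitem[EO]{EO} P.~Etingof, V.~Ostrik: On the Frobenius functor for symmetric tensor categories in positive characteristic. J. Reine Angew. Math. 773 (2021), 165--198.

\bibitem[FG]{FG} J.~Flake, J.~Gruber: Monoidal Ringel duality and monoidal highest weight envelopes. arXiv:2512.19558.

\bibitem[HS]{HS} N.~Harman, A.~Snowden: Discrete pre-Tannakian categories. arXiv:2304.05375.

\bibitem[Ja]{Jacobson} N.~Jacobson: Some remarks on one-sided inverses. Proc. Amer. Math. Soc. 1 (1950), 352--355.

\bibitem[NRS]{NRS} A.~Neeman, A.~Ranicki, A.~Schofield: Representations of algebras as universal localizations. Math. Proc. Cambridge Philos. Soc. 136 (2004), 105--117.

\bibitem[SS]{SS} S.V.~Sam, A.~Snowden: The representation theory of Brauer categories I: triangular categories. arXiv:2006.04328.

\end{thebibliography}
\end{document}
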